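# Fock-basis coherence of Gaussian states beyond thermal reference states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric coherence of Gaussian states has been evaluated as a distance from the thermal states. This only bounds from above the distance from the set of all incoherent states, and we remove the restriction. We obtain the exact Hellinger coherence of every multimode Gaussian state and the exact high-temperature limit of the Bures coherence. For single-mode squeezed thermal states we prove that every nonzero amount of thermal noise strictly raises the Bures coherence above that of the squeezed vacuum, at every nonzero squeezing. At strong squeezing and high temperature the relative entropy of coherence is enhanced too, although its Gaussian version always decreases.

## I. Introduction

A quantum system can be prepared in a superposition of distinguishable configurations, and coherence measures how far such a preparation is from a statistical mixture. Baumgratz, Cramer and Plenio [1] made this quantitative through distances from the states that are diagonal in a reference basis.

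Two such quantifiers have a direct operational meaning in finite dimension. The relative entropy of coherence is the rate of coherence distillation [2]. The largest fidelity with an incoherent state, which fixes the geometric coherence [3], is the probability that the holder of a purification guesses the outcome of a measurement in the reference basis [4].

For bosonic modes the reference basis is the Fock basis [5], and the Gaussian incoherent states are thermal [6,7]. Xu [6] therefore minimized the relative entropy over thermal states. Buono *et al.* [7] did the same for the single-mode Bures and Hellinger distances. They observed that, for certain squeezings, the Bures measure of a squeezed thermal state rises with the thermal photon number towards a constant, which they did not evaluate in closed form.

Thermal reference states remain in use in experiment and theory [8,9]. However, they give only upper bounds, since the closest incoherent state need not be Gaussian [10,11], and the growth of an upper bound does not show that coherence grows. Albarelli, Genoni and Paris [10] computed the unrestricted relative entropy numerically for a family of conditional Gaussian states. They saw a slight initial rise with temperature that the Gaussian version misses. We know of no earlier analytic treatment of the unrestricted geometric measures for mixed Gaussian states.

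Here we minimize over all Fock-diagonal states. Our main result concerns the largest fidelity $\mathcal F(r,N)$ between such a state and the squeezed thermal state with squeezing $r$ and $N$ thermal photons. For all $r>0$ and $N>0$,

$$
\frac1{\mathrm{AGM}(1,\cosh 2r)}=\mathcal F(r,\infty)<\mathcal F(r,N)<\mathcal F(r,0)=\frac1{\cosh r},\tag{1}
$$

where AGM is the arithmetic–geometric mean. We also solve the Hellinger problem for all Gaussian states, extend the high-temperature enhancement to any number of modes, and prove an enhancement of the relative entropy of coherence.

Section II fixes the Gaussian formalism and Sec. III describes the incoherent states. Section IV defines the measures and treats arbitrary Gaussian states. Section V gives the results for the main families of states, and Sec. VI concludes. The two longer proofs are in the appendices.

## II. Gaussian states

An $m$-mode Gaussian state has Wigner function proportional to $\exp[-(z-d)^TV^{-1}(z-d)]$, with mean $d$ and covariance matrix $V$ [12]. The vacuum has $V=\mathbb 1$. The thermal state with $N$ photons is

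$$
\tau_\nu=(1-q)\sum_n q^n|n\rangle\langle n|,\qquad \nu=2N+1,\qquad q=\frac N{N+1},
$$

and has $V=\nu\mathbb 1$. Every covariance matrix can be written as $V=S(\bigoplus_j\nu_j\mathbb 1_2)S^T$ with $S$ symplectic.

Taking the square root of $\tau_\nu$ replaces $q$ by $\sqrt q$. Hence $\sqrt\rho$ is proportional to the Gaussian state with mean $d$ and covariance

$$
\tilde V=S\Big(\bigoplus_j\tilde\nu_j\mathbb 1_2\Big)S^T,\qquad \tilde\nu=\nu+\sqrt{\nu^2-1}.
$$

The fidelity and the affinity are $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ and $A(\rho,\sigma)=\mathrm{Tr}\sqrt\rho\sqrt\sigma$, so that $A^2\le F$.

Two probability densities $w_i\propto\exp[-(z-d_i)^TW_i^{-1}(z-d_i)]$ have overlap

$$
B(W_1,d_1;W_2,d_2)=\int\!\sqrt{w_1w_2}=\frac{(\det W_1W_2)^{1/4}}{\sqrt{\det\bar W}}\,e^{-\frac14\delta^T\bar W^{-1}\delta},
$$

with $\bar W=(W_1+W_2)/2$ and $\delta=d_1-d_2$. Integrating the product of the Wigner functions of $\sqrt{\rho_1}$ and $\sqrt{\rho_2}$ gives the Gaussian affinity [13],

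$$
A(\rho_1,\rho_2)=B(\tilde V_1/2,d_1;\tilde V_2/2,d_2).\tag{2}
$$

For undisplaced single-mode states the fidelity is [14]

$$
F=\frac2{\sqrt{\Delta+\Lambda}-\sqrt\Lambda},\qquad \Delta=\det(V_1+V_2),\quad \Lambda=(\det V_1-1)(\det V_2-1).\tag{3}
$$

If these two states have the same $\nu$, put $P=\Delta/(4\nu^2)$ and $\epsilon=\nu^{-2}$. Then Eqs. (2) and (3) give

$$
A=P^{-1/2},\qquad PF^2=\epsilon+(1-\epsilon)F.\tag{4}
$$

## III. Incoherent states

The set $\mathcal I$ of incoherent states consists of all $\sigma=\sum_n\sigma_n|n\rangle\langle n|$, where $n=(n_1,\dots,n_m)$. Its only Gaussian members are products of thermal states [6].

Let $X_\theta=U_\theta XU_\theta^\dagger$, where $U_\theta=\exp(i\sum_j\theta_ja_j^\dagger a_j)$, and let $O_\theta$ be the corresponding phase-space rotation. Angular brackets around a function of angles denote its uniform average. Averaging $X_\theta$ erases the off-diagonal entries of $X$, so every Hilbert–Schmidt operator satisfies

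$$
\sum_n|X_{nn}|^2=\big\langle\mathrm{Tr}\,X^\dagger X_\theta\big\rangle.\tag{5}
$$

This identity lets us handle the non-Gaussian set $\mathcal I$ through the Gaussian states $\rho_\theta$.

## IV. Distance from the set of all incoherent states

Half the squared Bures and Hellinger distances from $\mathcal I$ are

$$
C_{Bu}=1-\sqrt{\mathcal F},\qquad C_{He}=1-\mathcal A,\qquad
\mathcal F=\sup_{\sigma\in\mathcal I}F(\rho,\sigma),\qquad \mathcal A=\sup_{\sigma\in\mathcal I}A(\rho,\sigma).
$$

We need two general tools, and we prove both so as to cover infinite dimension. In Lemma 1, the first equality is known from the skew-information coherence [15]. The upper bound is the version for a group orbit of the product bound of Afham, Kueng and Ferrie [16].

**Lemma 1.** *Every state satisfies*

$$
\mathcal A^2=\sum_n(\sqrt\rho)_{nn}^2=\big\langle A(\rho,\rho_\theta)\big\rangle\le\mathcal F\le\Big\langle\sqrt{F(\rho,\rho_\theta)}\Big\rangle,
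$$

*and $\mathcal A$ is attained at $\sigma_n\propto(\sqrt\rho)_{nn}^2$.*

*Proof.* The Cauchy–Schwarz inequality for $A=\sum_n\sqrt{\sigma_n}(\sqrt\rho)_{nn}$ gives the first equality and the optimizer. The second equality is Eq. (5), and the lower bound on $\mathcal F$ follows from $A^2\le F$.

Given $\sigma\in\mathcal I$, choose a contraction $K$ with $\mathrm{Tr}\sqrt\sigma\sqrt\rho K=\sqrt{F(\rho,\sigma)}$, and put $X=\sqrt\rho K$. Then

$$
F(\rho,\sigma)\le\sum_n|X_{nn}|^2=\big\langle\mathrm{Tr}\,K^\dagger\sqrt\rho\sqrt{\rho_\theta}K_\theta\big\rangle\le\big\langle\|\sqrt\rho\sqrt{\rho_\theta}\|_1\big\rangle.\qquad\square
$$

The second tool is a form of Alberti's variational bound on the fidelity [17].

**Lemma 2.** *Let $\rho=\sum_kw_k|\chi_k\rangle\langle\chi_k|$ with $w_k\ge0$, where the vectors need not be normalized or orthogonal. If $y_k>0$ and $\sum_ky_k|\langle n|\chi_k\rangle|^2\le1$ for every $n$, then $\mathcal F\le\sum_kw_k/y_k$.*

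*Proof.* The operator $Z=\sum_k\sqrt{w_k}|\chi_k\rangle\langle k|$ satisfies $ZZ^\dagger=\rho$. Therefore

$$
\sqrt{F(\rho,\sigma)}=\|\sqrt\sigma Z\|_1\le\sum_k\sqrt{w_k}\,\|\sqrt\sigma\chi_k\|\le\Big(\sum_k\frac{w_k}{y_k}\Big)^{1/2}\Big(\sum_ky_k\langle\chi_k|\sigma|\chi_k\rangle\Big)^{1/2}.
$$

The last factor is at most $1$ for $\sigma\in\mathcal I$. $\square$

Now define the explicit angular integral $Q(W,d)=\langle B(W,d;O_\theta WO_\theta^T,O_\theta d)\rangle$.

**Theorem 1.** *For every $m$-mode Gaussian state,*

$$
\mathcal A^2=Q(\tilde V/2,d)\le\mathcal F\le Q(V+\mathbb 1,d).\tag{6}
$$

*For the states with moments $(kV,\sqrt k\,d)$, both $\mathcal A^2$ and $\mathcal F$ tend to $Q(V,d)$ as $k\to\infty$.*

*Proof.* Lemma 1 and Eq. (2) give the equality and the lower bound. Heterodyne detection produces the density with $W=V+\mathbb 1$. A measurement cannot decrease $F(\rho,\rho_\theta)$, so Lemma 1 gives the upper bound.

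For the limit, note that $Q$ is continuous and that $Q(kW,\sqrt k\,d)=Q(W,d)$. Both $\widetilde{kV}/(2k)$ and $V+\mathbb 1/k$ tend to $V$. $\square$

## V. Results

### A. Squeezed thermal states

Let $U$ be an $m$-mode Gaussian unitary without displacement, whose symplectic matrix has operator norm $\|S\|=e^r>1$. Put $\rho_N=U\tau_\nu^{\otimes m}U^\dagger$, and let $p_n=|\langle n|U|0\rangle|^2$ be the photon statistics at zero temperature.

**Theorem 2.** *For every $N\ge0$,*

$$
\mathcal A(\rho_N)^2=\sum_np_n^2<\mathcal F(\rho_N)\le\Big(1+\frac{\sinh^22r}{(2N+1)^2}\Big)^{m/2}\sum_np_n^2,\tag{7}
$$

*and $\mathcal F(\rho_0)=\max_np_n$.*

*Proof.* Here $\tilde V=\tilde\nu SS^T$, and $Q(W,0)$ is scale invariant. So $\mathcal A^2$ equals its value at $N=0$, which is $\sum_np_n^2$ by Lemma 1. The last claim follows from $F(\rho_0,\sigma)=\sum_n\sigma_np_n$.

For the upper bound, apply the Bloch–Messiah decomposition [12] to $S^{-1}O_\theta S$, whose norm is at most $e^{2r}$. Passive unitaries leave $\tau_\nu^{\otimes m}$ invariant. Hence $\rho_N$ and its rotation by $\theta$ are jointly unitarily equivalent to $\tau_\nu^{\otimes m}$ and a product of copies of $\tau_\nu$ squeezed by amounts $r_j\in[0,2r]$.

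In mode $j$, Eq. (4) holds with $P=\cosh^2r_j$. Since $F\ge A^2=1/P$,

$$
F/A^2=1-\epsilon+\epsilon/F\le1+\epsilon\sinh^2r_j .
$$

Multiplying over the modes and using Lemma 1 gives the bound.

Finally, suppose that $\mathcal F=\mathcal A^2$, and let $\sigma$ be the optimizer of Lemma 1. The trace of $\sqrt{\rho_N}\sqrt\sigma$ then equals its trace norm. This operator is therefore positive, so $\sigma$ commutes with $\rho_N$.

The top eigenvalue of $\rho_N$ is simple, so $U|0\rangle$ is an eigenvector of $\sigma$. Thus $\sigma_n$ is constant on the support of $p$. It is also positive there, so the support is finite. But the Bargmann function of $U|0\rangle$ is the exponential of a nonzero quadratic form, which is not a polynomial. This contradiction proves the strict inequality. $\square$

The Hellinger coherence is thus independent of temperature. The Bures coherence stays below it, converges to it, and exceeds its own zero-temperature value for all sufficiently large $N$. In entropic terms, heating takes $-\ln\mathcal F$ from the min-entropy of $p$ to its collision entropy. For two-mode squeezing, $\mathcal F$ goes from $1/\cosh^2r$ to $1/\cosh2r$.

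For one mode, where $V=\nu\,\mathrm{diag}(e^{2r},e^{-2r})$, the enhancement has no threshold.

**Theorem 3.** *For a single-mode squeezed thermal state with $r>0$:*

*(i) $\mathcal A^2=1/\mathrm{AGM}(1,\cosh2r)$ for every $N\ge0$;*

*(ii) Eq. (1) holds for every $N>0$;*

*(iii) at fixed $N$, $\ \mathcal F(r,N)/\mathcal F(r,0)\to(2N+1)^{-1/2}$ as $r\to\infty$.*

*Proof.* For the pair $(\rho,\rho_\theta)$, Eq. (4) holds with

$$
P=1+\sinh^2(2r)\sin^2\theta.\tag{8}
$$

Gauss's formula $\langle(\cos^2\theta+c^2\sin^2\theta)^{-1/2}\rangle=1/\mathrm{AGM}(1,c)$ [18] and Lemma 1 give (i).

The squeezed vacuum has only even photon numbers, with $p_{2k}=\binom{2k}k4^{-k}\tanh^{2k}r/\cosh r$. Its largest probability is $p_0=1/\cosh r$. Theorem 2 then gives all of Eq. (1) except the inequality $\mathcal F(r,N)<1/\cosh r$. That inequality and (iii) are proved in Appendix A. $\square$

For comparison, we also settle the restricted problem of Ref. [7]. Let $\mathcal F_{th}$ and $\mathcal A_{th}$ be the suprema over thermal states only.

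**Proposition 4.** *For $r>0$, $\mathcal F_{th}$ decreases strictly with $N$, from $1/\cosh r$ to the limit $1/\cosh^2r$. Moreover $\mathcal A_{th}^2=1/\cosh^2r$ for every $N$.*

*Proof.* Put $c=\cosh2r$, $\nu=\cosh u$ and $\mu=\cosh v$, with $u,v\ge0$. Equation (3) reads

$$
2/F(\rho,\tau_\mu)=\cosh(u-v)+g(\nu\mu),\qquad g(z)=\sqrt{z^2+2cz+1}-z.
$$

The function $g$ increases strictly towards $c$, and the minimum over $v$ is attained.

For $0\le u'<u$, take $v'=\max(v-u+u',0)$. This does not increase $|u-v|$, and it strictly decreases $\nu\mu$. So the minimum increases strictly with $u$. It lies between $1+g(\nu)$ and $1+g(\nu^2)$, which gives both endpoints.

By Eq. (2), $A(\rho,\tau_\mu)^2=4\tilde\nu\tilde\mu/(\tilde\nu^2+\tilde\mu^2+2c\tilde\nu\tilde\mu)$. This is largest at $\mu=\nu$, where it equals $2/(1+c)$. $\square$

| Quantity | Thermal reference states | All incoherent states |
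|---|---|---|
| Largest fidelity, $N=0$ | $1/\cosh r$ | $1/\cosh r$ |
| Largest fidelity, $N\to\infty$ | $1/\cosh^2r$ | $1/\mathrm{AGM}(1,\cosh2r)$ |
| Largest squared affinity, any $N$ | $1/\cosh^2r$ | $1/\mathrm{AGM}(1,\cosh2r)$ |

Since $\mathrm{AGM}(1,\cosh2r)<\cosh^2r$, thermal states are not optimal in the last two rows. There the two columns differ by a factor that grows as $2r/\pi$.

For the relative entropy of coherence $C_{re}=-\sum_n\rho_{nn}\ln\rho_{nn}+\mathrm{Tr}\rho\ln\rho$, the restriction to thermal states can even reverse the sign of the effect.

**Theorem 5.** *If $r>0$ and $2N+1>e^{2r}$, then*

$$
C_{re}(r,N)-C_{re}(r,0)\ge\ln\frac4e+\ln\tanh r-\frac{\sqrt{\pi/2}}{\cosh r}.\tag{9}
$$

*The right side is positive for $r\ge2$ and tends to $\ln(4/e)$ as $r\to\infty$. In contrast, the Gaussian relative entropy of coherence of Ref. [6] decreases strictly with $N$ for every $r>0$.*

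The proof is in Appendix B. These enhancements are consistent with monotonicity under incoherent channels, because the noise enters before the squeezer.

### B. Coherent thermal states

For displacement amplitude $\beta$ we have $V=\nu\mathbb 1$ and $|d|^2=2|\beta|^2$. Put $E(x)=\langle e^{-x(1-\cos\theta)}\rangle=e^{-x}I_0(x)$, with $I_0$ the modified Bessel function. Theorem 1 gives

$$
\mathcal A^2=E\Big(\frac{2|\beta|^2}{\nu+\sqrt{\nu^2-1}}\Big)\le\mathcal F\le E\Big(\frac{|\beta|^2}{\nu+1}\Big).
$$

At fixed $\beta\ne0$, both $C_{Bu}$ and $C_{He}$ therefore decay as $|\beta|^2/(4N)$.

### C. Thermal squeezed states

If the noise is added after the squeezer, then $V=\mathrm{diag}(v_+,v_-)$ with $v_\pm=e^{\pm2r}+2N$. This is a squeezed thermal state with parameters $e^{4r'}=v_+/v_-$ and $\nu'=\sqrt{v_+v_-}$. Theorem 3 gives

$$
\mathcal A^2=\frac{\sqrt{v_+v_-}}{\mathrm{AGM}(v_+,v_-)}.
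$$

For large $N$ we have $r'\sim\sinh(2r)/(4N)$ and $\mathcal A^2=1-r'^2+O(r'^4)$. By Eq. (7), both measures decay as $\sinh^2(2r)/(32N^2)$.

## VI. Conclusions

The noise enhancement observed in Ref. [7] persists when the distance is taken from all incoherent states. For one mode it occurs at every nonzero squeezing and temperature. For any number of modes it occurs at sufficiently high temperature, and its limit is fixed by the collision entropy of the zero-temperature photon statistics. Thermal reference states give the wrong limiting value for the Bures measure, and they can give the wrong sign for the relative entropy.

We have not found a closed form for the unrestricted Bures coherence at finite $N>0$. Nor have we proved that it is monotone between two positive temperatures, as we did for the restricted measure. Whether the multimode enhancement starts at arbitrarily small $N$ also remains open.

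## Appendix A: Completion of the proof of Theorem 3

Put $t=\tanh r$ and recall that $q=N/(N+1)$. Both lie in $(0,1)$. We use Lemma 2 for $q\le t/3$ and Lemma 1 for $q\ge t/3$.

Write $b_j=\langle\cos^j\varphi\rangle$. The odd moments vanish, and Wallis' inequalities read

$$
\frac1{\sqrt{\pi(k+1/2)}}\le b_{2k}=\binom{2k}k4^{-k}\le\frac1{\sqrt{2k+1}}.\tag{A1}
$$

### 1. A bound that is exact at zero temperature

The Husimi function of the state satisfies

$$
e^{|\alpha|^2}\langle\alpha|\rho|\alpha\rangle=\rho_{00}\exp\big[\kappa|\alpha|^2+\tfrac\lambda2(\alpha^2+\bar\alpha^2)\big],
$$

where $\rho_{00}=2/\sqrt{\det(V+\mathbb 1)}$ and $\kappa\pm\lambda=(\nu e^{\pm2r}-1)/(\nu e^{\pm2r}+1)$. In particular $\kappa+\lambda<1$. In terms of $q$ and $t$,

$$
\kappa=\frac{q(1-t^2)}{1-q^2t^2},\qquad\lambda=\frac{t(1-q^2)}{1-q^2t^2},\qquad\rho_{00}=\frac{1-q}{\cosh r\sqrt{1-q^2t^2}}.
$$

Expanding $e^{\kappa|\alpha|^2}$ gives $\rho=\rho_{00}\sum_k\kappa^k|\chi_k\rangle\langle\chi_k|$, where

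$$
|\chi_k\rangle=e^{\lambda a^{\dagger2}/2}|k\rangle,\qquad|\langle n|\chi_k\rangle|^2=\binom nkb_{n-k}\lambda^{n-k}\quad(n\ge k),
$$

and the overlap vanishes for $n<k$.

Put $y=1-\lambda$ and $M=\sqrt{(1-\lambda)/(1+\lambda)}$, so that $y\le M\le1$. Choose $y_0=1$ and $y_k=y^k/M$ for $k\ge1$. The hypothesis of Lemma 2 is immediate for $n=0$. For $n\ge1$ it reads

$$
D_n:=\sum_{j<n}\binom nj\lambda^jy^{n-j}b_j\le M(1-b_n\lambda^n).\tag{A2}
$$

We verify this in two cases.

*Case $\lambda\le2/3$.* Let $e_n=D_n+b_n\lambda^n=\langle(y+\lambda\cos\varphi)^n\rangle$. Then $e_1=y$. Since $|y+\lambda\cos\varphi|\le1$, every $n\ge2$ has $e_n\le e_2=y^2+\lambda^2/2\le y$. Thus $D_n\le M-b_n\lambda^n$, which implies (A2).

*Case $\lambda>2/3$.* Put $x=2\lambda-1$, so that $0<x\le\lambda^2$. By (A1), $b_j^2\le1/(j+1)$. The Cauchy–Schwarz inequality and the identity $\binom nj/(j+1)=\binom{n+1}{j+1}/(n+1)$ give

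$$
D_n^2\le\frac{\Sigma_1\Sigma_2}{(n+1)\lambda},\qquad
\Sigma_1=\sum_{\substack{j<n\\ j\text{ even}}}\binom nj\lambda^jy^{n-j},\qquad
\Sigma_2=\sum_{\substack{j<n\\ j\text{ even}}}\binom{n+1}{j+1}\lambda^{j+1}y^{n-j}.
$$

Applying Cauchy–Schwarz to a geometric sum also gives

$$
(1-v^{n+1})^2\le(n+1)\frac{1-v}{1+v}\qquad(0\le v<1).\tag{A3}
$$

For odd $n$, $\Sigma_1=(1-x^n)/2\le\Sigma_2=(1-x^{n+1})/2$. Using (A3) with $v=x$,

$$
D_n^2\le\frac{1-x}{4\lambda(1+x)}=\frac y{4\lambda^2}\le M^2,
$$

because $4\lambda^2\ge1+\lambda$. This is (A2), as $b_n=0$.

For even $n$, the inequality $x\le\lambda^2$ gives

$$
\Sigma_1=\frac{1+x^n}2-\lambda^n\le\frac{(1-\lambda^n)^2}2,\qquad
\Sigma_2=\frac{1+x^{n+1}}2-\lambda^{n+1}\le\frac{(1-\lambda^{n+1})^2}2.
$$

Using (A3) with $v=\lambda$, we get $D_n^2\le M^2(1-\lambda^n)^2/(4\lambda)$, which implies (A2).

Lemma 2 now yields $\mathcal F\le\rho_{00}[1+M\kappa/(y-\kappa)]$, where

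$$
\frac\kappa{y-\kappa}=\frac{q(1+t)}{(1-q)(1-qt)},\qquad M^2=\frac{(1-t)(1+q^2t)}{(1+t)(1-q^2t)}.
$$

The choice $\sigma=|0\rangle\langle0|$ gives $\mathcal F\ge\rho_{00}$. Hence, for all $q$ and $t$,

$$
\frac{1-q}{\sqrt{1-q^2t^2}}\le\mathcal F\cosh r\le\frac{1-q+qG}{\sqrt{1-q^2t^2}},\qquad
G^2=\frac{(1-t^2)(1+q^2t)}{(1-q^2t)(1-qt)^2}.\tag{A4}
$$

As $t\to1$ at fixed $q$, $G\to0$ and both bounds tend to $\sqrt{(1-q)/(1+q)}=\nu^{-1/2}$. This proves (iii).

### 2. The range $q\le t/3$

By convexity, $(1-q+qG)^2\le1-q+qG^2$. So (A4) gives $\mathcal F\cosh r<1$ whenever $G^2<1-qt^2$, that is, whenever

$$
1-t^2<R:=\frac{(1-qt^2)(1-q^2t)(1-qt)^2}{1+q^2t}.
$$

For $q\le t/3$,

$$
R\ge\Big(1-\frac{t^3}3\Big)\Big(1-\frac{t^3}9\Big)^2\Big(1-\frac{t^2}3\Big)^2\ge\Big(1-\frac{5t^3}9\Big)\Big(1-\frac{t^2}3\Big)^2.
$$

It follows that

$$
R-(1-t^2)\ge\frac{t^2}{81}\big(27-45t+9t^2+30t^3-5t^5\big)\ge\frac{t^2}{81}\big(27-45t+25t^3\big).
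$$

The minimum of the last cubic on $[0,1]$ is $27-30\sqrt{3/5}>0$, as required.

### 3. The range $q\ge t/3$

Put $\eta=1-\epsilon=4q/(1+q)^2$, and take $P$ from Eq. (8). Equation (4) and $F\le1$ give $F(\rho,\rho_\theta)\le P^{-1/2}$. Substituting this back into Eq. (4),

$$
\sqrt{F(\rho,\rho_\theta)}\le P^{-1/4}\big(1-\eta+\eta P^{-1/2}\big)^{1/4}.
$$

Lemma 1 and Jensen's inequality, with weight proportional to $P^{-1/4}$, give

$$
\mathcal F\le\langle P^{-1/4}\rangle\Big(1-\eta+\eta\frac{\langle P^{-3/4}\rangle}{\langle P^{-1/4}\rangle}\Big)^{1/4}.
$$

Since $P=\cosh^4r\,|1-t^2e^{2i\theta}|^2$, the binomial series and Parseval's identity yield

$$
\langle P^{-a}\rangle=(\cosh r)^{-4a}\,{}_2F_1(a,a;1;t^4).
$$

Let $\Phi(z)={}_2F_1(\frac14,\frac14;1;z)$. Euler's transformation [18] states that ${}_2F_1(\frac34,\frac34;1;z)=(1-z)^{-1/2}\Phi(z)$. Therefore

$$
(\mathcal F\cosh r)^4\le\Phi(t^4)^4\Big[1-\eta\Big(1-\sqrt{\tfrac{1-t^2}{1+t^2}}\Big)\Big].\tag{A5}
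$$

We estimate the three ingredients separately.

- The series of $\Phi$ has positive coefficients, so $\Phi$ is convex on $[0,1]$. Also $\Phi(0)=1$, and Gauss's sum [18] gives $\Phi(1)=\sqrt\pi/\Gamma(3/4)^2<1.181<2^{1/4}$. As $(1+z)^{1/4}$ is concave, it follows that $\Phi(z)^4\le1+z$.
- For $\zeta\in[0,1]$, $(1-\frac45\zeta)^2(1+\zeta)-(1-\zeta)=\frac{2\zeta}{25}(5-12\zeta+8\zeta^2)\ge0$. Taking $\zeta=t^2$ gives $1-\sqrt{(1-t^2)/(1+t^2)}\ge4t^2/5$.
- Since $\eta$ increases with $q$, we have $\eta\ge12t/(3+t)^2\ge3t/4$.

Inserting these in (A5),

$$
(\mathcal F\cosh r)^4\le(1+t^4)\Big(1-\frac{3t^3}5\Big)=1-\frac{t^3}5\big(3-5t+3t^4\big).
$$

The quartic is smallest at $t_0=(5/12)^{1/3}<3/4$, where it equals $3-15t_0/4>0$. Thus $\mathcal F\cosh r<1$ in this range too, which completes the proof of (ii). $\square$

## Appendix B: Proof of Theorem 5

Let $X,X'$ be independent random variables with density $e^{-x}/\sqrt{\pi x}$ on $x>0$. Their differential entropy is $h_0=\frac12+\frac12\ln\pi+\frac12\mathbb E\ln X$.

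*The mixed state.* For $\nu>e^{2r}$ the Glauber $P$ function is a Gaussian probability density. The photon number is then Poisson distributed with random mean $I=n_+X+n_-X'$, where $n_\pm=(\nu e^{\pm2r}-1)/2$.

The kernel $e^{-I}I^n/n!$ integrates to $1$ in $I$ and sums to $1$ in $n$. By Jensen's inequality, the photon-number entropy is therefore at least the differential entropy $h(I)$. Adding an independent variable cannot lower differential entropy, so $h(I)\ge h_0+\ln n_+$.

The von Neumann entropy is $s(\nu)=1+\int_N^{N+1}\ln x\,dx\le1+\ln(\nu/2)$. Combining the two estimates,

$$
C_{re}(r,N)\ge h_0+2r-1+\ln(1-e^{-4r}).\tag{B1}
$$

*The pure state.* Put $T=\cosh^2r$. The number $k$ of photon pairs has probability $b_{2k}t^{2k}/\sqrt T$ and generating function $[1+(T-1)(1-z)]^{-1/2}$. It is thus Poisson distributed with random mean $(T-1)X$. By (A1),

$$
C_{re}(r,0)\le\tfrac12\ln(\pi T)+\tfrac12\mathbb E\ln\big(k+\tfrac12\big)+\tfrac{T-1}2\ln\tfrac T{T-1}.
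$$

The last term is at most $1/2$. Jensen's inequality conditional on $X$ gives

$$
\mathbb E\ln\big(k+\tfrac12\big)\le\ln T+\mathbb E\ln X+\mathbb E\ln\Big(1+\frac1{2TX}\Big).
$$

For $a>0$ we have $\mathbb E\ln(1+a/X)\le\int_0^\infty\ln(1+a/x)\,dx/\sqrt{\pi x}=2\sqrt{\pi a}$. Hence

$$
C_{re}(r,0)\le h_0+\ln T+\frac{\sqrt{\pi/2}}{\cosh r}.\tag{B2}
$$

Subtracting (B2) from (B1), with $\ln T=2r-\ln4+2\ln(1+e^{-2r})$, gives Eq. (9). Its right side increases with $r$, and at $r=2$ it exceeds $0.386-0.037-0.334>0$.

*The Gaussian measure.* With $c=\cosh2r$, this measure equals $s(c\nu)-s(\nu)$ [6]. Its derivative in $\nu$ is $c\,\mathrm{artanh}\frac1{c\nu}-\mathrm{artanh}\frac1\nu$. This is negative for $c>1$, because artanh is strictly convex on $[0,1)$ and vanishes at $0$. $\square$

## References

[1] T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[2] A. Winter and D. Yang, Phys. Rev. Lett. **116**, 120404 (2016).

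[3] A. Streltsov, U. Singh, H. S. Dhar, M. N. Bera and G. Adesso, Phys. Rev. Lett. **115**, 020403 (2015).

[4] P. J. Coles, Phys. Rev. A **85**, 042103 (2012); Y. Liu, Q. Zhao and X. Yuan, arXiv:1712.02732.

[5] Y.-R. Zhang, L.-H. Shao, Y. Li and H. Fan, Phys. Rev. A **93**, 012334 (2016).

[6] J. Xu, Phys. Rev. A **93**, 032111 (2016).

[7] D. Buono, G. Nocerino, G. Petrillo, G. Torre, G. Zonzo and F. Illuminati, arXiv:1609.00913.

[8] H. Kang, D. Han, N. Wang, Y. Liu, S. Hao and X. Su, arXiv:2105.11286.

[9] J. C. P. Porto, P. R. Dieguez, C. H. S. Vieira, I. G. da Paz, G. Palumbo and L. S. Marinho, arXiv:2607.15405.

[10] F. Albarelli, M. G. Genoni and M. G. A. Paris, arXiv:1705.04997.

[11] K. Sajnok and F. Costa, arXiv:2605.09014.

[12] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

[13] P. Marian and T. A. Marian, arXiv:1408.4477.

[14] H. Scutaru, J. Phys. A **31**, 3659 (1998).

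[15] C.-S. Yu, arXiv:1704.04871.

[16] A. Afham, R. Kueng and C. Ferrie, arXiv:2206.08183.

[17] P. M. Alberti, Lett. Math. Phys. **7**, 25 (1983).

[18] *NIST Digital Library of Mathematical Functions*, Secs. 15.4, 15.8 and 19.8.
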